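\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{Mainlem}{Main Lemma}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem{Oldie}{Theorem}
\renewcommand{\theOldie}{\Alph{Oldie}}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\eps{\varepsilon}
\def\A{\operatorname{A}}
\def\B{\operatorname{B}}
\def\C{\operatorname{C}}
\def\G{\operatorname{G}}
\def\GF#1{{\mathbb F}_{\!#1}}

\title[The unrelativised commutator formula]
{A short proof of the unrelativised commutator formula in Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a reduced irreducible root system of rank at least $2$,
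and let $I,J$ be ideals of a commutative ring $R$. Vavilov and Zhang
proved that $[E(\Phi,I),E(\Phi,J)]=[E(\Phi,R,I),E(\Phi,R,J)]$, under
some restrictions on $R$ in types $\C_l$ and $\G_2$. We derive this
equality directly from the Chevalley commutator formula. The idea is to
omit one pair of opposite roots. This removes all explicit calculations
with conjugates of root elements, and leaves one short lemma as the only
place where root systems are distinguished. The same argument shows that
one of the two restrictions on $R$ is superfluous. An example in
$\Sp(4,R)$ shows that the other one is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $R$ is a commutative ring with $1$ and $\Phi$ is a reduced
irreducible root system of rank at least $2$. We work in a Chevalley
group $G(\Phi,R)$, with elementary root unipotents $x_\a(a)$, see
\cite{carter,vavplot}. An ideal $I$ of $R$ determines the
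{\it unrelativised elementary subgroup}
$$ E(\Phi,I)=\big\langle x_\a(a)\mid \a\in\Phi,\ a\in I\big\rangle $$
and the {\it relative elementary subgroup\/} $E(\Phi,R,I)$, which is the
normal closure of $E(\Phi,I)$ in $E(\Phi,R)$.

Until \S~\ref{sec:assump} we keep the standing assumption of \cite{VZ1}.
It consists of two conditions, in which $\B_2$ is identified with $\C_2$.

\smallskip
$(*_1)$ If $\Phi=\C_2$ or $\G_2$, then no residue field of $R$ has two
elements.

$(*_2)$ If $\Phi=\C_l$, $l\ge 2$, then $c\in c^2R+2cR$ for every $c\in R$.

\smallskip
Our purpose is to give a short self-contained proof of the main theorem
of Vavilov and Zhang \cite{VZ1}.

\begin{The}\label{The:1}
Assume $(*_1)$ and $(*_2)$. Then any two ideals $I,J$ of $R$ satisfy
$$ [E(\Phi,I),E(\Phi,J)]=[E(\Phi,R,I),E(\Phi,R,J)]. $$
\end{The}

The original proof has three layers, the first two of which are due to
Hazrat, Vavilov and Zhang. The first is the inclusion
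$E(\Phi,R,IJ)\le[E(\Phi,I),E(\Phi,J)]$ of \cite[Theorem~3.1]{HVZ2}. It is
checked case by case on the generators of Stein, Tits and Vaserstein
\cite{stein,tits,vaser}. The second is \cite[Theorem~1.3]{HVZ2}, a list of
three families of generators for the right hand side in
Theorem~\ref{The:1}. Its proof uses the standard commutator formula of
Taddei and Vaserstein \cite{taddei,vaser}. The third is the calculation
of \cite{VZ1}, in four cases, which places the generators
$$ \big[x_\a(a),\,x_{-\a}(c)x_\a(b)x_{-\a}(-c)\big],
\qquad a\in I,\ b\in J,\ c\in R, $$
in the left hand side. Later, Vavilov and Zhang \cite[Theorem~2]{VZ2}
gave an elementary argument, again in four cases, for the consequence of
the standard commutator formula that is needed in the second layer.

We use none of these results. Instead, we fix a root $\a$ and work with
the roots other than $\pm\a$. Their root subgroups still generate
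$E(\Phi,R)$, while the subgroup generated by their elements of level $I$
is normalised by all $x_{\pm\a}(c)$. The second fact makes the conjugates
in the first layer harmless. The first fact shows that $E(\Phi,R,J)$ is
generated by $E(\Phi,J)$ and elements of the rank one subgroups
{\it other than\/} that of $\a$. So the commutators displayed above never
have to be considered, and the third layer disappears.

The proof gives slightly more at little extra cost.

\begin{The}\label{The:2}
Theorem~$\ref{The:1}$ remains true without condition $(*_2)$.
\end{The}

For $l\ge3$ this is a special case of the result on unitary groups in
\cite[Theorem~2]{VZ3}. We know of no earlier source for $\C_2$.

Let $C(\Phi,R,J)$ be the preimage in $G(\Phi,R)$ of the centre of
$G(\Phi,R/J)$. In \cite{VZ1}, Theorem~\ref{The:1} is combined with the
following result of You \cite{you} and of Hazrat, Vavilov and Zhang
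\cite[Theorem~1]{HVZ1}. We need it only for the corollary below.

\begin{Oldie}\label{Oldie:A}
Under $(*_1)$ and $(*_2)$ any two ideals $I,J$ of $R$ satisfy
$$ [E(\Phi,R,I),C(\Phi,R,J)]=[E(\Phi,R,I),E(\Phi,R,J)]. $$
\end{Oldie}

\begin{Corollary}[\cite{VZ1}]
Under $(*_1)$ and $(*_2)$ one has
$$ [E(\Phi,I),C(\Phi,R,J)]=[E(\Phi,I),E(\Phi,J)], $$
and $E(\Phi,I)$ is normal in $C(\Phi,R,I)$.
\end{Corollary}

\begin{proof}
By Theorem~\ref{Oldie:A} the group $[E(\Phi,I),C(\Phi,R,J)]$ lies between
the two sides of the equality in Theorem~\ref{The:1}. For the last claim
take $J=I$.
\end{proof}

In \S~\ref{sec:prelim} we set up notation, state the Main Lemma and prove
two auxiliary lemmas. In \S~\ref{sec:reduction} we reduce
Theorem~\ref{The:1} to the Main Lemma, which is proved in
\S~\ref{sec:main}. This completes the proof of Theorem~\ref{The:1}.
In \S~\ref{sec:assump} we prove Theorem~\ref{The:2} and show that
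$(*_1)$ cannot be omitted for $\C_2$. Further comments on earlier work
are collected in \S~\ref{sec:final}.

\section{Notation and preliminary facts}\label{sec:prelim}

\subsection{Notation}
We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$, so that
$$ [xy,z]={}^x[y,z]\cdot[x,z],\qquad [x,yz]=[x,y]\cdot{}^y[x,z],
\qquad [x,{}^gy]={}^g[{}^{g^{-1}}x,y]. $$
From now on $\Phi$ is dropped from the notation: $E=E(\Phi,R)$,
$E(I)=E(\Phi,I)$ and $E(R,I)=E(\Phi,R,I)$. For a root $\a$ put
$X_\a(I)=\{x_\a(a)\mid a\in I\}$, $X_\a=X_\a(R)$, and
$$ L_\a=\langle X_\a,X_{-\a}\rangle,\qquad
E_\a(I)=\big\langle X_\b(I)\mid \b\neq\pm\a\big\rangle. $$

We use only the additivity of $x_\a$ and the Chevalley commutator formula
\begin{equation}\label{eq:chev}
[x_\a(a),x_\b(b)]=\prod_{\substack{i,j\ge1\\ i\a+j\b\in\Phi}}
x_{i\a+j\b}(N_{\a\b ij}a^ib^j),\qquad \b\neq-\a,
\end{equation}
with the usual integer constants $N_{\a\b ij}$, see \cite[\S~5.2]{carter}
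or \cite{vavplot}. Their values play no role before \S~\ref{sec:main}.

\subsection{Parabolic subgroups}
Let $\b\neq\pm\a$, and let $\Sigma$ be the set of roots $i\a+j\b$ with
$i,j\in\mathbb Z$ and $j\ge1$. Put
$$ U_{\a\b}(I)=\big\langle X_\d(I)\mid\d\in\Sigma\big\rangle,\qquad
P_{\a\b}(I)=\big\langle X_\a(I),X_{-\a}(I),U_{\a\b}(I)\big\rangle. $$
The next lemma is a familiar form of the Levi decomposition.

\begin{Lemma}\label{lem:levi}
For all ideals $I,J$ one has
$[P_{\a\b}(I),U_{\a\b}(J)]\le U_{\a\b}(IJ)$.
Moreover, $L_\a$ normalises $U_{\a\b}(I)$ and $E_\a(I)$.
\end{Lemma}

\begin{proof}
We omit the indices $\a\b$. Let $\eps\in\Sigma\cup\{\pm\a\}$ and
$\d\in\Sigma$. Every $i\eps+j\d$ with $i,j\ge1$ has a positive
coefficient at $\b$. Hence $\eps\neq-\d$, and \eqref{eq:chev} gives
$[X_\eps(I),X_\d(J)]\le U(IJ)$. The case $I=R$ shows that $U(J)$ is
normal in $P(R)$ for every ideal $J$. In particular, $U(IJ)$ is normal in
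$P(R)$, and modulo it the generators of $P(I)$ commute with those of
$U(J)$. Finally, $L_\a\le P(R)$, and $E_\a(I)$ is generated by the
groups $U_{\a\b}(I)$, $\b\neq\pm\a$.
\end{proof}

\subsection{Omitting a pair of roots}
The assumptions on $R$ and the classification of root systems enter only
through the following statement. Its proof in \S~\ref{sec:main} uses
nothing but \eqref{eq:chev} and additivity.

\begin{Mainlem}
For every root $\a$ and all ideals $I,J$ one has
$$ X_\a(IJ)\le[E_\a(I),E_\a(J)]. $$
\end{Mainlem}

Applying this to $\a$ and $-\a$ with $I=J=R$, we get
\begin{equation}\label{eq:gen}
E=E_\a(R)\qquad\text{for every }\a\in\Phi.
\end{equation}
We need a relative version of \eqref{eq:gen}. Let $Z_\b(I)$ be the
subgroup generated by all ${}^gx$ with $g\in L_\b$ and $x\in X_\b(I)$.

\begin{Lemma}\label{lem:gen}
Fix a root $\a$. Then $E(R,I)$ is generated by $E(I)$ and the subgroups
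$Z_\b(I)$ with $\b\neq\pm\a$.
\end{Lemma}

\begin{proof}
These subgroups generate a group $M$ with $E(I)\le M\le E(R,I)$, so we
have to show that $M$ is normal in $E$. By \eqref{eq:gen} it is enough to
check that ${}^uM\le M$ for $u\in X_\g$, $\g\neq\pm\a$.

By \eqref{eq:chev} we have ${}^uX_\d(I)\le E(I)$ for $\d\neq-\g$, while
${}^uX_{-\g}(I)\le Z_{-\g}(I)$ by definition. If $\b=\pm\g$, then $u$
normalises $Z_\b(I)$. If $\b\neq\pm\g$, take $g\in L_\b$ and
$x\in X_\b(I)$. Since $u\in U_{\b\g}(R)$, Lemma~\ref{lem:levi} gives
$$ [u,{}^gx]={}^g[{}^{g^{-1}}u,x]\in
{}^g[U_{\b\g}(R),P_{\b\g}(I)]\le{}^gU_{\b\g}(I)=U_{\b\g}(I)\le E(I). $$
Thus ${}^u({}^gx)\in E(I)\cdot{}^gx$, and all generators of $M$ stay
in $M$.
\end{proof}

\section{Reduction of Theorem~\ref{The:1} to Main Lemma}
\label{sec:reduction}

Put $H=[E(I),E(J)]$ and $N=E(R,IJ)$. We have to prove that
$[E(R,I),E(R,J)]\le H$, the other inclusion being trivial.

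\smallskip
$\bullet$ {\it $H$ contains $N$.}
For every root $\b$ the subgroup $[E_\b(I),E_\b(J)]$ of $H$ contains
$X_\b(IJ)$ by the Main Lemma, and is normalised by $L_\b$ by
Lemma~\ref{lem:levi}. So it contains $Z_\b(IJ)$. Now
Lemma~\ref{lem:gen}, applied to the ideal $IJ$, gives $N\le H$.

\smallskip
$\bullet$ {\it $H$ is normal in $E$.}
Let $x\in X_\a(I)$ and $y\in X_\d(J)$. We claim that $[x,y]$ is central
in $E/N$. If $\d\neq-\a$, then $[x,y]\in N$ by \eqref{eq:chev}. Let
$\d=-\a$, and take $u\in X_\b$ with $\b\neq\pm\a$. By
Lemma~\ref{lem:levi},
$$ {}^ux=xv,\quad{}^uy=yw,\qquad\text{where}\quad
v\in U_{\a\b}(I),\quad w\in U_{\a\b}(J). $$
By the same lemma, modulo $N$ the element $v$ commutes with
$yw\in P_{\a\b}(J)$, and $w$ commutes with $x\in P_{\a\b}(I)$. Therefore
$$ {}^u[x,y]=[xv,yw]\equiv[x,yw]\equiv[x,y]\pmod N. $$
By \eqref{eq:gen} such elements $u$ generate $E$, which proves the claim.
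So the images of $E(I)$ and $E(J)$ in $E/N$ commute modulo the centre.
In other words, $H/N$ is central in $E/N$, and $H$ is normal in $E$.

\smallskip
$\bullet$ {\it $E(R,I)$ and $E(R,J)$ commute modulo $H$.}
Fix a root $\a$ and $x\in X_\a(I)$. Modulo $H$ the element $x$ commutes
with $E(J)$. It also commutes with $Z_\b(J)$ for $\b\neq\pm\a$. Indeed,
in this case $x\in E_\b(I)$, so that for $g\in L_\b$ and $y\in X_\b(J)$
we have
$$ [x,{}^gy]={}^g[{}^{g^{-1}}x,y]\in{}^g[E_\b(I),E(J)]\le{}^gH=H. $$
By Lemma~\ref{lem:gen}, the image of $x$ in $E/H$ centralises the image
of $E(R,J)$. The centraliser of a normal subgroup is normal, and the
elements $x$, for all $\a$, generate $E(R,I)$ as a normal subgroup of
$E$. Hence $[E(R,I),E(R,J)]\le H$. \qed

\section{Proof of Main Lemma}\label{sec:main}

Put $H_\a=[E_\a(I),E_\a(J)]$. By additivity it suffices to show that
$x_\a(ab)\in H_\a$ for all $a\in I$ and $b\in J$.

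Call a root $\d$ {\it ordinary\/} if $\d=\b+\g$ for a base $\b,\g$ of a
closed subsystem of type $\A_2$. Then $\b,\g,\d$ have the same length and
$[x_\b(a),x_\g(b)]=x_\d(\pm ab)$. If $\d=\a$, or if $\d$ and $\a$ differ
in length, then $\b,\g\neq\pm\a$. Hence
\begin{equation}\label{eq:ord}
X_\d(IJ)\le H_\a\quad\text{if $\d$ is ordinary, and $\d=\a$ or
$|\d|\neq|\a|$.}
\end{equation}

So we may assume that $\a$ is not ordinary. Then $\a$ is a short root of
$\B_l$ or $\G_2$, or a long root of $\C_l$, where $l\ge2$. Unless
$\Phi=\C_2$, all roots of the other length are ordinary, and
\eqref{eq:ord} applies to them.

Choose a closed subsystem of type $\C_2$ or $\G_2$, with a base
consisting of a long root $\b$ and a short root $\g$, such that
$\a=\b+\g$ if $\a$ is short and $\a=\b+2\g$ if $\a$ is long. The
constants $N_{\b\g11}$ and $N_{\b\g12}$ are $\pm1$. Changing the signs
of the parameters in $X_{\b+\g}$ and $X_{\b+2\g}$, we make both equal
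to $1$. Then
$$ f(a,b):=x_{\b+\g}(ab)\,x_{\b+2\g}(ab^2)\in H_\a
\qquad\text{for all }a\in I,\ b\in J. $$
Indeed, $[x_\b(a),x_\g(b)]$ lies in $H_\a$. For $\Phi\neq\G_2$ this
commutator equals $f(a,b)$. For $\Phi=\G_2$ it is the product of
$f(a,b)$ and two long root elements of level $IJ$, which lie in $H_\a$
by \eqref{eq:ord}.

We claim that both factors of $f(a,b)$ lie in $H_\a$. It is enough to
check this for one of them.

\smallskip
$\bullet$ Let $\Phi=\B_l$ or $\C_l$, $l\ge3$. The roots $\b+\g$ and
$\b+2\g$ differ in length, so \eqref{eq:ord} applies to one of them.

\smallskip
$\bullet$ Let $\Phi=\C_2$ or $\G_2$. For all $r,c\in R$ we have
$$ x_{\b+2\g}\big(ab^2r(c^2-c)\big)=f(arc,b)^{-1}f(ar,bc)\in H_\a. $$
By $(*_1)$ no maximal ideal contains all $c^2-c$. So $1$ is a sum of
elements $r(c^2-c)$, and $x_{\b+2\g}(ab^2)\in H_\a$.

\smallskip
If $\a$ is short, the first factor of $f(a,b)$ is $x_\a(ab)$ and we are
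done. If $\a$ is long, then $\Phi=\C_l$. The second factor, together with
the relation $[x_{\b+\g}(a),x_\g(b)]=x_\a(\pm2ab)$, gives
\begin{equation}\label{eq:long}
x_\a(ab^2),\ x_\a(2ab)\in H_\a\qquad\text{for all }a\in I,\ b\in J.
\end{equation}
By $(*_2)$ we can write $b=b^2r+2bs$. Then $ab=(ar)b^2+2(as)b$, and
$x_\a(ab)\in H_\a$ by \eqref{eq:long}. This proves the Main Lemma, and
with it Theorem~\ref{The:1}. \qed

\section{The assumptions on the ring}\label{sec:assump}

Condition $(*_2)$ was used only after \eqref{eq:long}. To do without it,
we lower the level of the long roots, in the manner of Abe's admissible
pairs \cite{abe}. The pair that occurs is the one in
\cite[Lemma~16]{HVZ1}.

\begin{proof}[Proof of Theorem~$\ref{The:2}$]
Let $\Phi=\C_l$, and let $\Gamma$ be the additive group generated by all
$ab^2$, $a^2b$ and $2ab$ with $a\in I$, $b\in J$. It is an ideal
contained in $IJ$, and $2s,s^2\in\Gamma$ for all $s\in IJ$. Put
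$\sigma_\d=IJ$ for short $\d$ and $\sigma_\d=\Gamma$ for long $\d$.
Define $E(\sigma)$, $E(R,\sigma)$, $Z_\b(\sigma)$, $U_{\a\b}(\sigma)$ and
$P_{\a\b}(\sigma)$ as before, with $X_\d(\sigma_\d)$ in place of
$X_\d(I)$.

The argument of \S~\ref{sec:main} up to \eqref{eq:long}, and the same
argument with $I$ and $J$ interchanged, show that
$X_\a(\sigma_\a)\le[E_\a(I),E_\a(J)]$ for all $\a$. For $I=J=R$ we have
$\Gamma=R$, so \eqref{eq:gen} still holds.

Now expand $[x_\d(s),x_\eps(t)]$, $\eps\neq-\d$, by \eqref{eq:chev}. In
type $\C_l$ a long root factor has parameter $\pm2st$ if $\d$ and $\eps$
are short, $\pm st^2$ if $\d$ is long, and $\pm s^2t$ if $\eps$ is long.
So all factors have level $\sigma$ in each of two situations: when
$s\in\sigma_\d$ and $t\in R$, and when $s\in I$ and $t\in J$.

As in Lemma~\ref{lem:levi}, with indices omitted, it follows that
$U(\sigma)$ is normal in $P(R)$ and contains
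$$ [P(\sigma),U(R)],\qquad [P(I),U(J)],\qquad [P(J),U(I)]. $$
The proof of Lemma~\ref{lem:gen} therefore applies to $E(R,\sigma)$ as
well as to $E(R,J)$. The three steps of \S~\ref{sec:reduction} now go
through with $\sigma$ in place of $IJ$ and $N=E(R,\sigma)$.
\end{proof}

The remaining condition cannot be dropped, so that every proof has to
single out $\C_2$ at some point.

\begin{Proposition}
Let $R=\GF2[t]/(t^4)$ and $I=tR$. Then in $\Sp(4,R)$ one has
$[E(I),E(I)]\neq[E(R,I),E(R,I)]$.
\end{Proposition}

\begin{proof}
Index rows and columns by $\pm1,\pm2$. The Lie algebra
$\mathfrak g=\mathfrak{sp}(4,\GF2)$ consists of the matrices $Y$ with
$Y_{ij}=Y_{-j,-i}$. We have $x_\d(a)=e+ae_\d$, where $e_\d=e_{i,-i}$ for
long $\d$, and $e_\d=e_{ij}+e_{-j,-i}$, $i\neq\pm j$, for short $\d$.
Write $Y_\d$ for the coefficient of $e_\d$ in $Y\in\mathfrak g$. The
congruence subgroup of level $t^2R$ consists of the matrices
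$e+t^2Y+t^3Z$ with $Y,Z\in\mathfrak g$, and
$$ \varphi(e+t^2Y+t^3Z)=\sum_{\d\text{ short}}Y_\d+
\sum_{\d\text{ long}}Z_\d $$
is a homomorphism from this subgroup to $\GF2$.

Let $a,b\in I$, and let $a_1,b_1\in\GF2$ be their coefficients at $t$.
Conjugation by $x_\d(a)$ preserves $Y$ and adds $a_1(e_\d Y+Ye_\d)$ to
$Z$. Since $(XY)_{i,-i}=(YX)_{i,-i}$ for all $X,Y\in\mathfrak g$, it does
not change $\varphi$. So $E(I)$ normalises $\ker\varphi$.

Consider a non-trivial commutator $[x_\d(a),x_\eps(b)]$. If
$\eps\neq-\d$, it is the product of a short root element with parameter
$ab$ and a long root element with parameter $ab^2$ or $a^2b$. If
$\eps=-\d$, it is the sum of $e+a^2b\,e_\d+ab^2e_{-\d}$ and a diagonal
matrix divisible by $t^2$. As $a^2b=ab^2=a_1b_1t^3$, in both cases
$\varphi$ vanishes on it. Hence $[E(I),E(I)]\le\ker\varphi$.

On the other hand, let $\b,\g$ be a base of $\C_2$ with $\b$ long. The
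group $[E(R,I),E(R,I)]$ contains
$$ {}^{x_{-\g}(1)}[x_\b(t),x_\g(t)]=
x_{\b+\g}(t^2+t^3)\,x_{\b+2\g}(t^3)\,x_\b(t^3), $$
on which $\varphi$ takes the value $1$.
\end{proof}

\section{Final remarks}\label{sec:final}

For $\GL(n,R)$ the equality of Theorem~\ref{The:1} was discovered by
Vavilov \cite{vavilov}. Elementary proofs for linear and unitary groups
over associative rings, based on explicit calculations with generators,
are given in \cite{VZ4,VZ3}.

Several ingredients above are known. Lemma~\ref{lem:levi} is standard,
and versions of it are used in \cite{HVZ2,VZ1,VZ2}. The rank two
identities of \S~\ref{sec:main}, including the trick with $c^2-c$, come
from the level calculations in \cite{HVZ1,HVZ2}. The Main Lemma records
that they never involve $\pm\a$, which is why their conjugates need not
be computed. The centrality of $H/N$ is \cite[Theorem~2]{VZ2}, whose
proof also passes to the roots different from $\pm\a$.

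Lemma~\ref{lem:gen} belongs to the circle of results of Stein, Tits and
Vaserstein \cite{stein,tits,vaser}. It also follows from the sharper
generation theorems of van der Kallen \cite{vdk} for $\GL(n,R)$ and of
Stepanov \cite{stepanov1,stepanov2} for Chevalley groups. The main new
point is to apply it with the omitted root depending on the element $x$
in the last step of \S~\ref{sec:reduction}. This replaces the whole
case analysis of \cite{VZ1}.

Only additivity and \eqref{eq:chev} were used in the proofs of
Theorems~\ref{The:1} and~\ref{The:2}. Both theorems therefore hold in the
Steinberg group of type $\Phi$, with $E(\Phi,R,I)$ read as a normal
closure in that group. We have not determined whether $(*_1)$ is
necessary for $\G_2$.

\end{document}
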